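\documentclass{article}

\usepackage{fullpage, amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\newcommand{\SJL}{ScaledJL($\eps,\delta,s$)-matrix}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Proof of the Barrier for Faster Dimensionality Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Johnson-Lindenstrauss transform maps $\R^d$ to $\R^m$ and preserves the norm of any fixed vector up to a factor $(1\pm\eps)$ with probability $1-\delta$. Many such transforms first run a linear algorithm with bounded coefficients and then scale the output by $s^{-1/2}$. Fandina, H\o gsgaard and Larsen proved that this takes $\Omega(m\lg s)$ operations when $m=\Theta(\eps^{-2}\lg(1/\delta))$. We give a short, self-contained proof of the most general form of their theorem. It uses no eigenvalues, no concentration or anti-concentration bounds for chi-squared variables, and no case analysis. Its main step is the triangle inequality, applied to a Gaussian vector and a stretched copy of it. The proof also gives a somewhat stronger bound.
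\end{abstract}

\section{Introduction}
Many algorithms on high dimensional data begin by mapping the data to a space of lower dimension. The Johnson-Lindenstrauss (JL) lemma~\cite{JL} guarantees that little is lost in doing so: a suitable random linear map from $\R^d$ to $\R^m$, with $m=O(\eps^{-2}\lg n)$, preserves all distances among $n$ given points up to a factor $(1\pm\eps)$. Applying a dense matrix takes $O(md)$ time per point, and much work has gone into reducing this cost. Fandina, H\o gsgaard and Larsen~\cite{FHL} identified a barrier to further progress. They observed that most known constructions follow a common template, and showed that these constructions need $\Omega(m\lg m)$ operations.

\paragraph{Our Contributions.}
We give a simpler proof of their lower bound. The proof in~\cite{FHL}, which is the only one we know of, combines four imported results with an analysis of the spectrum of the embedding matrix. Ours consists of three short lemmas, all proved here. Its tools are the inequalities of Markov and Cauchy-Schwarz, the triangle inequality, one Gaussian integral, and the rule that volume equals base times height. It covers the full range of parameters in~\cite{FHL} and has explicit constants.

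We first recall the constructions that motivate the model. We then state the theorem and explain which ideas come from earlier work.

\subsection{Fast Dimensionality Reduction}
Fast embeddings get their speed from either sparsity or algebraic structure.

\paragraph{Sparse JL.}
Kane and Nelson~\cite{KN} place $s=O(\eps^{-1}\lg n)$ random signs in each column of a matrix $A$ and map $x$ to $s^{-1/2}Ax$. By a result of Nelson and Nguyen~\cite{NN}, this sparsity is optimal up to a factor $O(\lg(1/\eps))$. A bound on sparsity does not, however, exclude a faster way to multiply by the matrix.

\paragraph{Fast JL.}
Ailon and Chazelle~\cite{AC} use the fast Hadamard transform to embed a vector in $O(d\lg d+m\lg^2 n)$ time. Constructions based on Toeplitz matrices~\cite{HV} use the fast Fourier transform. In these algorithms too, the arithmetic uses small coefficients and the normalization can be postponed to the end. We refer to~\cite{FHL} for a fuller survey.

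\subsection{Formal Lower Bound}
Throughout, $\|\cdot\|$ is the Euclidean norm, $\|\cdot\|_F$ is the Frobenius norm, and $\lg$ is the base two logarithm. The first definition separates the normalization from the matrix.

\begin{definition}[\cite{FHL}]\label{def:jl}
For $0<\eps,\delta<1$ and a positive integer $s$, a random matrix $A\in\R^{m\times d}$ is a \SJL\ if every $x\in\R^d$ satisfies
\[
\Pr_A\left[\|s^{-1/2}Ax\|^2\notin(1\pm\eps)\|x\|^2\right]<\delta .
\]
\end{definition}

The second definition gives the model of computation.

\begin{definition}[\cite{Mor}]\label{def:linear}
A linear algorithm with $L$ operations starts from the constant $x_0=1$ and an input $x=(x_1,\dots,x_d)$. For $j=1,\dots,L$, it sets $x_{d+j}=\lambda_jx_{p_j}+\mu_jx_{q_j}$, where the indices $p_j,q_j<d+j$ and the coefficients $\lambda_j,\mu_j\in\R$ are fixed in advance. It computes $B\in\R^{m\times d}$ if each coordinate of $Bx$ equals one of $x_1,\dots,x_{d+L}$ as a function of $x$. We call the algorithm $r$-bounded if $|\lambda_j|,|\mu_j|\le r$ for all $j$.
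\end{definition}

The result we reprove is the following.

\begin{theorem}[{\cite[Theorems 3 and 4]{FHL}}]\label{thm:FHL}
There is a universal constant $C>0$ with the following property. Suppose $A\in\R^{m\times d}$ is a \SJL\ with $\eps\le1/4$, $\delta\le C$ and $d\ge m$. Let $L_r(A)$ be the fewest operations in an $r$-bounded linear algorithm computing $A$.
\begin{enumerate}
\item If $m=\Theta(\eps^{-2}\lg(1/\delta))$, then $\E[L_1(A)]=\Omega(m\lg s)$.
\item If $m=t\eps^{-2}\lg(1/\delta)$ with $t\ge1$, and $r>1/2$, then $\E[L_r(A)]=\Omega\big(m\lg(s/t^2)/(t\lg(2r))\big)$.
\end{enumerate}
\end{theorem}

The constructions discussed in~\cite{FHL} typically have $\lg s=\Omega(\lg m)$, in which case the first part gives $\Omega(m\lg m)$.

\subsection{Techniques for Linear Algorithm Lower Bounds}
The proof in~\cite{FHL} fixes a typical outcome $B$ of $A$ and bounds the trace of $B^TB$ from below using the standard basis vectors. Building on Larsen and Nelson~\cite{LN}, it then bounds $\|B^TB\|_F$ from above using a Gaussian vector. This step needs chi-squared concentration, lower bounds on both tails of a weighted chi-squared sum~\cite{ZZ}, and two cases depending on the trace. The two estimates show that $B^TB$ has many large eigenvalues. A lemma of Larsen~\cite{Lar} turns these into a large minor of $B$, and Morgenstern's bound~\cite{Mor} turns the minor into a lower bound on the number of operations.

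We work instead with the distance from $B$ to matrices of low rank.

\paragraph{Bounded Coefficients.}
Raz~\cite{Raz} extended Morgenstern's argument from minors to volumes. He deduced that the rows of a cheaply computable matrix all lie near a subspace of low dimension; see also B\"urgisser and Lotz~\cite[Section 3]{BL}. Lemma~\ref{lem:raz} below is a form of this geometric rigidity bound, and we include its proof only for completeness. Using it avoids the passage from eigenvalues to minors, which is the source of the $t^2$ in Theorem~\ref{thm:FHL}.

\paragraph{Gaussian Inputs.}
Fixing the matrix and testing it on a rotation invariant random vector is the approach of Kane, Meka and Nelson~\cite{KMN}, also taken in~\cite{LN,FHL}. Ganguly and Woodruff~\cite{GW} bound the number of rows of a linear sketch by comparing two Gaussians whose variances differ by a factor $1+O(\eps)$. Hardt and Woodruff~\cite{HW} attack sketches with Gaussians whose variance is reduced on a subspace. We use a comparison of the same kind, through a standard change of measure (Lemma~\ref{lem:measure}). The step we believe to be new is to couple the two Gaussians and apply the triangle inequality. This shows that a JL matrix is far from every matrix of low rank, without our having to know where the norm of either Gaussian concentrates.

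\section{Lower Bound for Linear Algorithms}
For the rest of the paper, let
\[
k=\min\{d,\ \eps^{-2}\lg(1/\delta)\}.
\]
We prove the following strengthening of Theorem~\ref{thm:FHL}. The constants have not been optimized.

\begin{theorem}\label{thm:main}
Let $A\in\R^{m\times d}$ be a \SJL\ with $\eps\le1/4$, $\delta\le10^{-6}$ and $sd/m\ge2$, and let $r>1/2$. With probability at least $1/2$ over $A$,
\[
L_r(A)\ \ge\ 10^{-6}\cdot\frac{k\,\lg(sd/m)}{\lg(2r)} .
\]
In particular, $\E[L_r(A)]$ is at least half of the right hand side.
\end{theorem}

To derive Theorem~\ref{thm:FHL}, note that it asserts nothing when $s=1$. For $s\ge2$ and $d\ge m$ we have $sd/m\ge s\ge 2$, so Theorem~\ref{thm:main} applies. In the first part of Theorem~\ref{thm:FHL} we have $k=\Omega(m)$. In the second we have $k=m/t$ and $sd/m\ge s/t^2$.

Theorem~\ref{thm:main} rests on two lemmas. The first says that a matrix with a fast algorithm is small outside a subspace of low dimension.

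\begin{lemma}[after Morgenstern~\cite{Mor} and Raz~\cite{Raz}]\label{lem:raz}
Let $r>1/2$ and $\tau>1$. If an $r$-bounded linear algorithm computes $B\in\R^{m\times d}$ with $L$ operations, then there is an orthogonal projection $P$ on $\R^d$ with
\[
\rank P\le \frac{L\lg(2r)}{\lg\tau}\qquad\text{and}\qquad\|B(I-P)\|_F^2\le m\tau^2 .
\]
\end{lemma}

The second says that a matrix which preserves most norms is large outside every such subspace. We say that a matrix $M$ \emph{preserves} a vector $x$ if
\[
\|x\|\le\|Mx\|\le(1+2\eps)\|x\| .
\]
From now on, $g$ denotes a standard Gaussian vector in $\R^d$, independent of $A$.

\begin{lemma}\label{lem:far}
Let $\delta\le10^{-6}$, and let $M\in\R^{m\times d}$ be a fixed matrix that preserves $g$ with probability at least $1-2\delta$. Then every orthogonal projection $P$ on $\R^d$ of rank at most $10^{-5}k$ satisfies
\[
\|M(I-P)\|_F\ge0.9\sqrt d .
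\]
\end{lemma}

We first check that the two lemmas give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=A/\sqrt{(1-\eps)s}$. Since $(1+\eps)/(1-\eps)\le1+4\eps\le(1+2\eps)^2$, Definition~\ref{def:jl} implies that $M$ fails to preserve any fixed vector with probability less than $\delta$. Thus
\[
\E_A\big[\Pr_g[M\text{ does not preserve }g]\big]\le\delta .
\]
By Markov's inequality, $M$ satisfies the hypothesis of Lemma~\ref{lem:far} with probability at least $1/2$. Fix such an outcome of $A$, and an $r$-bounded linear algorithm computing it with $L$ operations.

Put $\sigma=sd/m\ge2$ and apply Lemma~\ref{lem:raz} with $\tau=\sigma^{1/8}$. The resulting projection satisfies
\[
\|M(I-P)\|_F^2\le\frac{m\sigma^{1/4}}{(1-\eps)s}=\frac{\sigma^{-3/4}}{1-\eps}\,d\le\frac43\cdot2^{-3/4}\,d<0.81\,d .
\]
Lemma~\ref{lem:far} therefore forces $\rank P>10^{-5}k$. Hence $L\lg(2r)\ge10^{-5}k\lg\tau\ge10^{-6}k\lg\sigma$.
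\end{proof}

It remains to prove the lemmas. We begin with Lemma~\ref{lem:far}, which replaces the spectral analysis of~\cite{FHL}.

\subsection{Embeddings are Far from Low Rank (Proof of Lemma~\ref{lem:far})}

\paragraph{Proof Overview.}
Let $Q=I-P$ and compare $g$ with $y=g+\eta Qg$, where $\eta$ is a large multiple of $\eps$. Most of the length of $g$ lies in $Qg$, so $y$ is longer than $g$ by a factor of about $1+\eta$. If $M$ preserves both vectors, then $My$ must be correspondingly longer than $Mg$. The two images differ by $\eta MQg$, so $MQ$ cannot be small. To see that $M$ usually does preserve $y$, note that $y/(1+\eta)$ differs from $g$ only in the range of $P$. When $P$ has low rank, an event that is very rare for $g$ is then still rare for $y/(1+\eta)$.

\paragraph{Preliminaries.}
The following standard estimate makes the last sentence precise.

\begin{lemma}\label{lem:measure}
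Let $P$ be an orthogonal projection of rank $\ell$, let $\eta>0$, and let $h=(I-P)g+Pg/(1+\eta)$. For every measurable $S\subseteq\R^d$,
\[
\Pr[h\in S]\le e^{\eta^2\ell}\sqrt{\Pr[g\in S]} .
\]
\end{lemma}

\begin{proof}
Put $a=1+\eta$ and choose orthonormal coordinates in which $P$ projects onto the first $\ell$ coordinates. The density of $h$ divided by the density of $g$ is $\rho(x)=\prod_{i\le\ell}a\,e^{-(a^2-1)x_i^2/2}$. Since $\E[e^{-cg_1^2}]=(1+2c)^{-1/2}$ for $c\ge0$,
\[
\E[\rho(g)^2]=\left(\frac{a^4}{2a^2-1}\right)^{\ell/2}=\left(1+\frac{(a^2-1)^2}{2a^2-1}\right)^{\ell/2}\le(1+4\eta^2)^{\ell/2}\le e^{2\eta^2\ell},
\]
where we used $a^2-1\le2a\eta$ and $2a^2-1\ge a^2$. Now apply Cauchy-Schwarz to $\Pr[h\in S]=\E[\rho(g)\mathbf 1_{g\in S}]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Let $\ell=\rank P$, $Q=I-P$ and $\eta=100\eps$, and define
\[
y=g+\eta Qg=(1+\eta)g-\eta Pg .
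\]
Let $S$ be the set of vectors that $M$ does not preserve. This set is invariant under positive scaling, and $y/(1+\eta)$ is the vector $h$ of Lemma~\ref{lem:measure}. The bound on $\ell$ gives $\eta^2\ell\le\frac1{10}\lg(1/\delta)\le\frac14\ln(1/\delta)$. Hence
\[
\Pr[g\in S]+\Pr[y\in S]\le2\delta+\delta^{-1/4}\sqrt{2\delta}<0.05 .
\]
So with probability at least $0.95$, the matrix $M$ preserves both $g$ and $y$. In that event, the triangle inequality applied to the two expressions for $y$ gives
\[
(1+\eta)\|g\|-\eta\|Pg\|\ \le\ \|y\|\ \le\ \|My\|\ \le\ (1+2\eps)\|g\|+\eta\|MQg\| .
\]
In terms of the unit vector $u=g/\|g\|$, this says that
\[
\|Pu\|+\|MQu\|\ge1-2\eps/\eta=0.98 .
\]
By symmetry $\E[uu^T]=I/d$, so every matrix $N$ with $d$ columns has $\E\|Nu\|\le(\E\|Nu\|^2)^{1/2}=\|N\|_F/\sqrt d$. Taking expectations, we get
\[
0.95\cdot0.98\ \le\ \E\big[\|Pu\|+\|MQu\|\big]\ \le\ \sqrt{\ell/d}+\|MQ\|_F/\sqrt d .
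\]
The left hand side exceeds $0.93$, and $\sqrt{\ell/d}<0.01$ because $\ell\le10^{-5}d$. Thus $\|MQ\|_F\ge0.9\sqrt d$.
\end{proof}

The projection onto the row space of $M$ has $M(I-P)=0$, so its rank must exceed $10^{-5}k$. The same argument therefore recovers the known bound $m=\Omega(k)$ on the embedding dimension~\cite{JW,KMN}, for $\eps\le1/4$ and $\delta\le10^{-6}$.

\subsection{Fast Matrices are Close to Low Rank (Proof of Lemma~\ref{lem:raz})}
For a finite list $U$ of vectors in $\R^d$, let $\vol(U)$ be the $|U|$-dimensional volume of the parallelepiped they span. The empty list has volume $1$, and a linearly dependent list has volume $0$. The volume does not depend on the order of the list, and it equals base times height:
\begin{equation}\label{eq:vol}
\vol(U,v)=\vol(U)\cdot\dist(v,\spn U).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:raz}]
Each value $x_i$ of the algorithm is an affine function of the input. Let $f_i\in\R^d$ be the coefficient vector of its linear part. Then $f_0=0$, the vectors $f_1,\dots,f_d$ are the standard basis, $f_{d+j}=\lambda_jf_{p_j}+\mu_jf_{q_j}$, and every row of $B$ is among the $f_i$.

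We claim that every list of vectors from $\{f_0,\dots,f_{d+j}\}$ has volume at most $(2r)^j$. For $j=0$, the volume is $0$ or $1$. For the inductive step, recall that $2r>1$ and that a list with a repetition has volume $0$. It thus suffices to consider a list $(U,f_{d+j})$ in which $U$ consists of earlier vectors. Distance to a subspace is a seminorm, so \eqref{eq:vol} gives
\[
\vol(U,f_{d+j})\le|\lambda_j|\vol(U,f_{p_j})+|\mu_j|\vol(U,f_{q_j})\le2r\cdot(2r)^{j-1},
\]
which proves the claim.

Now choose a possibly empty list $U$ of rows of $B$ that maximizes $\vol(U)/\tau^{|U|}$, and let $P$ be the orthogonal projection onto $\spn U$. Comparing $U$ with the empty list and using the claim, we get $\tau^{|U|}\le\vol(U)\le(2r)^L$. This gives the bound on $\rank P$. By \eqref{eq:vol}, appending a row $b$ of $B$ to $U$ multiplies the maximized ratio by $\dist(b,\spn U)/\tau$. Hence $\|(I-P)b\|=\dist(b,\spn U)\le\tau$ for every row $b$. Summing the squares over the $m$ rows gives $\|B(I-P)\|_F^2\le m\tau^2$.
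\end{proof}

\end{document}
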